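\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\diam}{diam}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Composable Coresets and Streaming Algorithms\\ for Min-Sum $k$-Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Min-sum $k$-clustering asks for a partition of $n$ points into $k$ clusters that minimizes the sum of all distances inside the clusters. Known summaries for this problem either lose a constant factor or have size exponential in the doubling dimension, and the streaming algorithms built on them need several passes.

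We define composable coresets for min-sum clustering and construct them in every metric space. They yield a one-pass $(1+\eps)$-approximation in space $2^{O(\sqrt{\log n\log k})}/\eps^2$, and in polylogarithmic space for constant $k$ and $\eps$. The exponent is optimal up to a constant factor for $\log n\le k\le n^{c}$, where $c>0$ is a constant, even on the line. With two passes, a weighted subset of $k\cdot\mathrm{poly}(\eps^{-1}\log n)$ points suffices. This answers a question of Dallal and Krauthgamer. We also obtain a $(1+\eps)$-approximation in time $\tO(nk^2/\eps^3)+2^{O(k\eps^{-2}\log^2(k/\eps))}$. All results hold for every fixed power $z\ge1$ of a metric.
\end{abstract}

\section{Introduction}

\begin{quote}
\emph{[\dots] the known algorithmic tools for this objective are still lagging behind those for center-based objectives, which may explain why the min-sum objective is used much less in practice.}\\
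(Dallal and Krauthgamer, 2026 \cite{DK26})
\end{quote}

A direct way to judge a clustering is to add up the distances between all pairs of points that it puts together. Minimizing this sum over partitions into $k$ clusters is the \emph{min-sum $k$-clustering} problem, which goes back to Sahni and Gonzalez~\cite{SG76}. The objective needs no centers, and it can separate groups, such as two concentric rings, that $k$-median and $k$-means cut through.

The absence of centers becomes a problem on large data sets. The standard tool there is a coreset, a small weighted set that replaces the input. For $k$-median, a coreset preserves the cost of every set of centers. That cost is a sum over the points, so coresets for two parts of the data can be united. This property is called \emph{composability}, and it leads directly to one-pass streaming algorithms~\cite{HPM04}. A min-sum solution is a partition, its cost is quadratic in the data, and it is not obvious what a coreset should preserve.

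Two constructions are known. Czumaj and Sohler~\cite{CS10} compute a summary of size $\mathrm{poly}(k\log n)$ in two passes, at the loss of a constant factor. Dallal and Krauthgamer~\cite{DK26} achieve accuracy $1+\eps$ with $\eps^{-O(D)}k\log n$ points in metrics of doubling dimension $D$. Their coresets are not composable, and their streaming algorithm takes three passes and $(k\log n)^{O(1)}+(k/\eps)^{O(D)}\log n$ space. They ask whether smaller \emph{weak coresets} exist, in particular with a better dependence on $D$. These are weighted subsets that preserve the optimum up to a factor $1\pm\eps$ and whose solutions can be converted efficiently into solutions for the input.

\begin{question}
Does min-sum $k$-clustering have small $(1+\eps)$-coresets in general metric spaces, and how much space is needed to compute them in a stream?
\end{question}

Our starting point is the treatment of fair $k$-means by Schmidt, Schwiegelshohn and Sohler~\cite{SSS18}. Composability fails there as well, because the best assignment of one part of the data depends on the other part. They repair it by requiring the coreset to be accurate for \emph{every demand that the rest of the data might make}, which in their case is a matrix of cluster sizes. We apply this idea to min-sum clustering. Here the rest of the data presents $k$ existing clusters, and we preserve the cost of letting each point join the cheapest one. This cost ignores all pairs of joining points. Our main structural result, Theorem~\ref{thm:transfer}, shows that preserving it is nevertheless enough.

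\paragraph{Our contribution}
The following results hold for the $z$-th power of any metric, for every fixed $z\ge1$. This includes squared Euclidean distances.

$\bullet$ We construct composable coresets and obtain a one-pass $(1+\eps)$-approximation of the optimum in space
\[
\min\big\{k^{O(k)},\,2^{O(\sqrt{\log n\log k})}\big\}\cdot\eps^{-2}\,\mathrm{polylog}\,n
\]
(Corollary~\ref{cor:onepass}). For $\log n\le k\le n^c$, every one-pass algorithm needs $2^{\Omega(\sqrt{\log n\log k})}$ bits, even for a constant-factor approximation on the line (Theorem~\ref{thm:lower}). So $\mathrm{poly}(k\log n)$ space is impossible in one pass.

$\bullet$ In two passes we compute a weak coreset of size $\tO(k/\eps^{3z+2})$, with no dependence on any dimension (Theorem~\ref{thm:twopass}). The dependence on $k$ is optimal up to the logarithmic factors.

$\bullet$ We compute a $(1+\eps)$-approximate clustering in time $\tO(nk^2/\eps^3)+2^{O(k\eps^{-2}\log^2(k/\eps))}$ (Theorem~\ref{thm:ptas}). For constant $\eps$ this is nearly linear in $n$, and thus sublinear in the size of the distance matrix, whenever $k=o(\log n/(\log\log n)^2)$. The recent scheme of Karthik et al.~\cite{KLRSZ26} is sublinear for $k=o(\log\log n/\log\log\log n)$.

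\medskip
The streaming algorithms return an estimate of the optimum and a clustering of the coreset. To extend that clustering to all points we need further access to the input. Unlike the coresets of~\cite{DK26}, ours do not preserve the cost of each individual partition.

\paragraph{Additional related work}
For unrestricted $k$, metric min-sum clustering has an $O(\log n)$-approximation~\cite{BFSS19}, which improves on~\cite{BCR01}, and it is NP-hard to approximate within a factor better than $1.415$~\cite{CKL21}. For constant $k$ there is a PTAS~\cite{FKKR03}. For squared distances in $\mathbb R^m$, Karthik et al.~\cite{KLRSZ25} give a scheme with running time $n^{1+o(1)}m\cdot2^{O(k^2\eps^{-12}\log^2(k/\eps))}$.

Several of our tools are borrowed. We use importance sampling~\cite{LS10}, uniform sampling from rings~\cite{Chen09}, chaining~\cite{CLSS22} and sparse partitions~\cite{AP90,JLNRS05}. The joining cost resembles $k$-median with multiplicatively weighted centers. For that problem, Feldman and Schulman~\cite{FS12} introduced the nested balls in the first half of Lemma~\ref{lem:cells}, and Har-Peled~\cite{HP06} proved an exponential coreset lower bound whose idea of isolating a point we use in Theorem~\ref{thm:lower}. The density threshold in Lemma~\ref{lem:base} is that of~\cite{DK26}. The proof of Theorem~\ref{thm:transfer} is in the spirit of the Frank--Wolfe method and of the analysis of greedy dense Max-Cut by Mathieu and Schudy~\cite{MS08}. The linear program in Theorem~\ref{thm:ptas} follows Arora, Karger and Karpinski~\cite{AKK99}.

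\subsection{Preliminaries}

The input is a set $X$ of at most $n$ points with a metric $\delta$. Distinct points may have distance zero. We put $d=\delta^z$. Hidden constants may depend on $z$, the notation $\tO$ hides powers of $\log n$, and \emph{with high probability} means with probability $1-n^{-C}$ for any desired constant $C$. We assume that $2\le k\le n$ and that $\eps$ is below a small constant. We also assume that $\eps\ge1/n$ and that our samples have at most $n$ points, since otherwise our bounds allow us to keep the whole input and use brute force.

A stream presents the points in an arbitrary fixed order. The algorithm knows $n$ and can evaluate distances between the points that it stores. Upper bounds count stored points and numbers.

A \emph{weighted set} is a function $\mu:X\to\mathbb R_{\ge0}$. Its size is the size of its support, and $|\mu|$ is its total weight. We identify $X$ with the all-ones function and write
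\[
d(p,\nu)=\sum_q\nu(q)\,d(p,q),\qquad \ip{\nu'}{\nu}=\sum_p\nu'(p)\,d(p,\nu).
\]
A \emph{fractional clustering} of $\mu$ is a tuple $\nu=(\nu_1,\dots,\nu_k)$ of weighted sets with sum $\mu$. Its cost is $\cost(\nu)=\sum_i\ip{\nu_i}{\nu_i}$. It is a \emph{clustering} if the supports are disjoint. The least cost of a clustering is $\OPT(\mu)$, and $\OPT=\OPT(X)$.

\begin{proposition}\label{prop:round}
Let $\nu$ be a fractional clustering of $\mu$. Assign each $p$ independently to cluster $i$ with probability $\nu_i(p)/\mu(p)$. The resulting clustering has expected cost $\cost(\nu)$.
\end{proposition}
This holds because $d(p,p)=0$. In particular $\cost(\nu)\ge\OPT(\mu)$, and conditional expectations give a clustering of cost at most $\cost(\nu)$ in polynomial time.

By the triangle inequality and Minkowski's inequality, every weighted set $\nu$ satisfies
\begin{equation}\label{eq:tri}
\big|d(p,\nu)^{1/z}-d(q,\nu)^{1/z}\big|\ \le\ |\nu|^{1/z}\delta(p,q)\ \le\ d(p,\nu)^{1/z}+d(q,\nu)^{1/z}.
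\end{equation}
Raising the second inequality to the power $z$ and summing with weights $\nu'(p)\nu'(q)$ gives
\begin{equation}\label{eq:self}
|\nu|\,\ip{\nu'}{\nu'}\le2^z\,|\nu'|\,\ip{\nu'}{\nu}.
\end{equation}
Finally, we recall that a single cluster can be sparsified.

\begin{lemma}\label{lem:sparse}
Let $\nu$ be a weighted set, $Y\subseteq X$ and $0<u\le1/2$. There is a weighted set $\tilde\nu$ of size $s=O(u^{-2}\log(2|Y|))$ with $d(p,\tilde\nu)\in(1\pm u)\,d(p,\nu)$ for all $p\in Y$. Its support is contained in that of $\nu$, and its nonzero weights satisfy $\nu(q)/s\le\tilde\nu(q)\le2|\nu|$. For $Y=X$ and $s=O(u^{-2}\log n)$, it can be found with high probability in time $\tO(n+s)$.
\end{lemma}
\begin{proof}
Assume $\nu\ne0$. Take $c$ in the support with $d(c,\nu)\le2\ip\nu\nu/|\nu|$. A point drawn proportionally to $\nu$ qualifies with probability at least $1/2$, so the best of $O(\log n)$ draws will do. If $d(c,\nu)=0$, put all weight on $c$. Otherwise draw $s$ independent points with probabilities
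\[
\pi(q)=\frac{\nu(q)}2\Big(\frac1{|\nu|}+\frac{d(q,c)}{d(c,\nu)}\Big)
\]
and give each draw weight $\nu(q)/(s\pi(q))$. Fix $p$. By~\eqref{eq:self} we have $\ip\nu\nu\le2^z|\nu|d(p,\nu)$, so $d(c,\nu)=O(d(p,\nu))$. Then~\eqref{eq:tri} gives $|\nu|d(p,c)=O(d(p,\nu))$. Hence the unbiased estimator $\nu(q)d(p,q)/\pi(q)$ is at most $2^z(|\nu|d(p,c)+d(c,\nu))=O(d(p,\nu))$. Hoeffding's inequality and a union bound over $Y$ finish the proof.
\end{proof}

\section{Composable coresets and how to build them}\label{sec:coresets}

Preserving the optimum does not give composability. Let $k=2$ and $P=\{0,1,2,3\}\subset\mathbb R$, and let $S$ consist of the points $0,1,2$ with weights $1,2,1$. Both sets have optimum $4$. Now add $W$ copies of $0$ and $W$ copies of $1$ to each. For large $W$, the optimum becomes $2W(1+2^z)+O(1)$ for $P$ and $2W+O(1)$ for $S$. The new points have fixed the clusters, and what matters is how much the old points pay to join them. We build this quantity into the definition.

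A \emph{query} is a tuple $\nu=(\nu_1,\dots,\nu_k)$ of weighted sets with $n^{-3}\le|\nu_i|\le n$ for all $i$. Put
\[
F_\nu(p)=\min_i d(p,\nu_i),\qquad J(\mu,\nu)=\sum_p\mu(p)F_\nu(p).
\]
We call $J(\mu,\nu)$ the \emph{joining cost}. A query may use all of $X$, including points that a streaming algorithm has not yet seen.

\begin{definition}\label{def:coreset}
A weighted set $\mu'$ is an \emph{$\eps$-coreset} for $\mu$ if $|\mu'|=|\mu|$ and $J(\mu',\nu)\in(1\pm\eps)J(\mu,\nu)$ for every query $\nu$.
\end{definition}

\begin{lemma}[Composability]\label{lem:compose}
If $\mu_1',\mu_2'$ are $\eps$-coresets for $\mu_1,\mu_2$, then $\mu_1'+\mu_2'$ is an $\eps$-coreset for $\mu_1+\mu_2$. An $\eps'$-coreset of an $\eps$-coreset for $\mu$ is an $(\eps+\eps'+\eps\eps')$-coreset for $\mu$.
\end{lemma}
\begin{proof}
The set of queries does not depend on $\mu$, and $J(\mu,\nu)$ is linear in $\mu$. For the second claim, multiply the two guarantees.
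\end{proof}

We now show that the joining cost controls the min-sum objective. The idea is to exchange one weighted set for the other gradually. In each step a little of the first set leaves, and the same amount of the second set joins the cheapest clusters. If the joining costs agree, then the arriving weight pays hardly more than the departing weight saves.

Call a query \emph{intermediate} for $\mu$ and $\mu'$ if it is a fractional clustering of $(1-t)\mu+t\mu'$ for some $t\in[0,1]$. Such a query satisfies
\begin{equation}\label{eq:min}
\min\{J(\mu,\nu),J(\mu',\nu)\}\le(1-t)J(\mu,\nu)+tJ(\mu',\nu)\le\cost(\nu).
\end{equation}

\begin{theorem}\label{thm:transfer}
Let $|\mu|=|\mu'|\le n$, and let all nonzero weights be at least $1/n$. Let $\Delta\ge0$, and suppose that every intermediate query satisfies
\begin{equation}\label{eq:hyp}
|J(\mu,\nu)-J(\mu',\nu)|\le\eps\cost(\nu)+\Delta .
\end{equation}
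Then for every clustering $\sigma$ of $\mu$ there is a fractional clustering of $\mu'$ of cost at most $(1+O(\eps))\cost(\sigma)+O(\Delta)$. It can be computed from $\sigma$ with high probability in time $\tO(nk^2/\eps^3)$.
\end{theorem}
\begin{proof}
If $\sigma$ has empty clusters, share the weight of one nonempty cluster evenly among itself and the empty ones. This does not increase the cost, and afterwards $|\sigma_i|\ge1/(nk)$ for all $i$.

We maintain a time $t$, initially $0$, and a fractional clustering $\pi$ of $t\mu'$. Let $\nu=(1-t)\sigma+\pi$. As long as $1-t>\eps$, the tuple $\nu$ is an intermediate query, and we perform the following step.
\begin{enumerate}
\item Find a clustering $\beta$ of $\mu'$ with $B:=\sum_i\ip{\beta_i}{\nu_i}\le(1+\eps)J(\mu',\nu)$.
\item Choose the largest $h$ with $h\le\eps(1-t)$ and $h|\beta_i|\le\eps|\nu_i|$ for all $i$.
\item Replace $\pi$ by $\pi+h\beta$ and $t$ by $t+h$.
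\end{enumerate}
The step changes $\nu$ by $h(\beta-\sigma)$. Let $E=\sum_i\ip{\sigma_i}{\nu_i}$, and note that $E\ge J(\mu,\nu)$. Since $\ip{\beta_i}{\sigma_i}\ge0$, the cost of $\nu$ grows by at most
\[
2h(B-E)+h^2\sum_i\big(\ip{\beta_i}{\beta_i}+\ip{\sigma_i}{\sigma_i}\big).
\]
By~\eqref{eq:self} and the choice of $h$, we have $h\ip{\beta_i}{\beta_i}\le2^z\eps\ip{\beta_i}{\nu_i}$. As $\nu_i\ge(1-t)\sigma_i$, we also have $h\ip{\sigma_i}{\sigma_i}\le\eps\ip{\sigma_i}{\nu_i}$. So the growth is at most
\[
h\Big((2+2^z\eps)(1+\eps)J(\mu',\nu)-(2-\eps)J(\mu,\nu)\Big)\le h\cdot O\big(\eps\cost(\nu)+\Delta\big),
\]
where we used~\eqref{eq:min} and~\eqref{eq:hyp}. The step lengths sum to at most $1$. Hence at the end $\cost(\nu)\le e^{O(\eps)}(\cost(\sigma)+O(\Delta))$. We return $\pi/t$, a fractional clustering of $\mu'$ of cost at most $\cost(\nu)/(1-\eps)^2$.

There are $O(\eps^{-1}\log n)$ steps with $h=\eps(1-t)$. In every other step some $|\pi_i|$ grows by $\eps|\nu_i|\ge\eps\max\{|\pi_i|,n^{-3}\}$. Since $|\pi_i|$ never decreases and never exceeds $n$, this happens $O(\eps^{-1}\log n)$ times for each $i$. To find $\beta$, sparsify every $\nu_i$ by Lemma~\ref{lem:sparse} with $u=\eps/3$, and assign each $p$ to an index minimizing $d(p,\tilde\nu_i)$. This takes time $\tO(nk/\eps^2)$ per step.
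\end{proof}

By~\eqref{eq:min}, an $\eps$-coreset satisfies~\eqref{eq:hyp} with accuracy $2\eps$ and $\Delta=0$. The hypothesis is symmetric in $\mu$ and $\mu'$. So an $\eps$-coreset with weights at least $1/n$ preserves the optimum of $X$ up to a factor $1\pm O(\eps)$.

To construct coresets, we partition the points into cells and sample from each cell. The next lemma bounds the error in one cell. In this section we only need the case $m=0$.

\begin{lemma}\label{lem:sample}
Fix a probability distribution on $R\subseteq X$ and functions $f_1,\dots,f_m:R\to(0,\infty]$. Draw $t\le n$ independent points. With high probability the following holds for all $q\le k$, all $w_1,\dots,w_m\in(0,\infty]$ and all weighted sets $\nu_1,\dots,\nu_q$. If
\[
F=\min\{w_1f_1,\dots,w_mf_m,\ d(\cdot,\nu_1),\dots,d(\cdot,\nu_q)\}
\]
is finite on $R$, then its mean and its sample mean differ by $O(\log^2n)\sqrt{(m+q)/t}\cdot\max_RF$.
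\end{lemma}
\begin{proof}
By scaling we may assume $\max_RF=1$. For $j=1,\dots,\lceil\log_2n\rceil$ let $u=2^{-j}$, and define $F^j$ as follows. Replace each $\nu_i$ by a sparsifier with accuracy $u$ and size $s=O(u^{-2}\log n)$. Truncate all $m+q$ functions at $1$, round them down to multiples of $u$, and take their minimum. Then $|F-F^j|\le2u$ on $R$.

We count the possible functions $F^j$. The rounded version of $w_if_i$ is monotone in $w_i$, so there are $O(n/u)$ possibilities for it. A sparsifier has at most $n^s$ possible supports. Given the support, its rounded function is determined by the position of its weight vector relative to $O(n/u)$ hyperplanes in $\mathbb R^s$, which leaves $n^{O(s)}$ possibilities. So there are $\exp(O((m+q)u^{-2}\log^2n))$ functions $F^j$.

Put $F^0=0$. The differences $F^j-F^{j-1}$ obey the same count and have absolute value at most $6u$. By Hoeffding's inequality and a union bound, with high probability all of them have sampling error $O(\log n)\sqrt{(m+q)/t}$. Sum over $j$. The remainder after the last level is $O(1/n)$.
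\end{proof}

The error depends on the largest value in a cell. We therefore call a partition of the support of $\mu$ into cells \emph{$\Gamma$-balanced} if every query satisfies
\[
\sum_{\text{cells }R}\mu(R)\max_RF_\nu\le\Gamma\cdot J(\mu,\nu).
\]
This is a crude relative of the movement condition in~\cite{SSS18}. It says that moving points arbitrarily within their cells increases every joining cost by a factor of at most $\Gamma$.

\begin{lemma}\label{lem:cells}
Let $|\mu|\le n$, and let all nonzero weights be at least $1$. In polynomial time we can compute a $\Gamma$-balanced partition with at most $\Gamma$ cells, for each of
\[
\text{\rm(a)}\quad\Gamma=k^{O(k)}\log n,\qquad\qquad\text{\rm(b)}\quad\Gamma=2^{O(\sqrt{\log n\,\log(k\log n)})}.
\]
\end{lemma}
\begin{proof}
Both parts use one observation. Fix a query, a point $p$ with $H=F_\nu(p)>0$, and $0<\kappa\le1/3$. Let $Z_i=\{q:d(q,\nu_i)\le\kappa^zH\}$, and call the points of $Z_1\cup\dots\cup Z_k$ \emph{cheap}. Put $\lambda_i=(H/|\nu_i|)^{1/z}$. By~\eqref{eq:tri}, a nonempty $Z_i$ has $\diam Z_i\le2\kappa\lambda_i$ and $\delta(p,Z_i)\ge(1-\kappa)\lambda_i>0$. Therefore
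\begin{equation}\label{eq:cheap}
\diam Z_i\le3\kappa\,\delta(p,Z_i).
\end{equation}

(a) Let $Q_0$ be the set of points not yet in a cell. For $j=0,\dots,k-1$, let $Q_{j+1}$ be a ball of smallest radius in the subspace $Q_j$ that has weight at least $\mu(Q_j)/(2k)$. Make $Q_k$ a cell and repeat. This produces at most $(2k)^k\ln n+1$ cells. It suffices to show that each satisfies $\mu(Q_k)\max_{Q_k}F_\nu=O(J(\mu,\nu))$.

Let $p$ attain this maximum $H$, which we may assume is positive, and let $\kappa=1/7$. Suppose that the cheap points carry more than half of the weight of each of $Q_0,\dots,Q_k$. For $j<k$ choose $i_j$ with $\mu(Z_{i_j}\cap Q_j)\ge\mu(Q_j)/(2k)$. Then $\diam Q_{j+1}\le2\diam Z_{i_j}<\delta(p,Z_{i_j})$. As $p\in Q_{j+1}$, the set $Q_{j+1}$ avoids $Z_{i_j}$. So the $k$ indices $i_j$ are distinct and $Q_k$ contains no cheap point, a contradiction. Hence at least half of the weight of some $Q_j$ is not cheap, and $J(\mu,\nu)\ge7^{-z}H\mu(Q_k)/2$.

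(b) If the support has at most $k$ distinct locations, take these as the cells. Otherwise, farthest-point traversal gives a number $\rho>0$, a partition into $k$ sets of diameter at most $2\rho$, and $k+1$ points at pairwise distance at least $\rho$. Two of these points have the same cheapest cluster, so~\eqref{eq:tri} gives $n^{-3}\rho^z=O(J(\mu,\nu))$ for every query.

Fix $0<\eta\le1/2$ and refine each of the $k$ sets recursively. A set $R$ with $(\diam R)^z\le\rho^z/n^5$ becomes a \emph{small} cell. Otherwise, look for a ball in $R$ of radius $\frac\eta2\diam R$ and weight at least $\mu(R)/(2k)$. If there is one, recurse on the ball and on the rest of $R$. If there is none, $R$ becomes a \emph{diffuse} cell.

In a small cell,~\eqref{eq:tri} gives $\max_RF_\nu=O(\min_RF_\nu+\rho^z/n^4)$. So the small cells contribute $O(J(\mu,\nu))$ in total. In a diffuse cell let $p$ attain the maximum $H$, and let $\kappa=\eta/6$. By~\eqref{eq:cheap}, each $Z_i\cap R$ has diameter at most $\frac\eta2\diam R$, and thus weight less than $\mu(R)/(2k)$. At least half of the weight of $R$ is therefore not cheap, and $\mu(R)H\le2(6/\eta)^z\sum_{q\in R}\mu(q)F_\nu(q)$. The partition is $O(\eta^{-z})$-balanced.

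Passing to a ball multiplies the diameter by at most $\eta$. A path in the recursion thus has at most $h=O(1+\log n/\log(1/\eta))$ such steps. Passing to the rest multiplies the weight by at most $1-1/(2k)$, which can happen $O(k\log n)$ times. A cell is determined by its initial set and the positions of the ball steps on its path. So there are at most $k\cdot O(k\log n)^h$ cells. Choose $\log(1/\eta)=\sqrt{\log n\,\log(k\log n)}$.
\end{proof}

\begin{theorem}\label{thm:strong}
Let $|\mu|\le n$, and let all nonzero weights be at least $1$. With high probability we can compute in polynomial time an $\eps$-coreset for $\mu$, with nonzero weights at least $1$, of size
\[
\min\big\{k^{O(k)},\,2^{O(\sqrt{\log n\log k})}\big\}\cdot\eps^{-2}\,\mathrm{polylog}\,n .
\]
\end{theorem}
\begin{proof}
Take the better partition from Lemma~\ref{lem:cells}, and let $t=\Theta(k\Gamma^2\eps^{-2}\log^4n)$. Keep every cell with at most $t$ points. From every other cell $R$ draw $t$ points proportionally to $\mu$, each with weight $\mu(R)/t\ge1$. By Lemma~\ref{lem:sample}, the error of any query is at most $(\eps/\Gamma)\sum_R\mu(R)\max_RF_\nu\le\eps J(\mu,\nu)$. The size is at most $\Gamma t$. For $k\le(\log n)^{1/3}$ we have $k^{O(k)}\le2^{O(\sqrt{\log n})}$, and for larger $k$ we have $\log(k\log n)=O(\log k)$. This gives the stated bound.
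\end{proof}

\begin{corollary}\label{cor:onepass}
There is a one-pass streaming algorithm that with high probability computes an $\eps$-coreset for $X$ and a $(1+\eps)$-approximation of $\OPT$. Its space is bounded as in Theorem~\ref{thm:strong}.
\end{corollary}
\begin{proof}
Use merge-and-reduce~\cite{HPM04}. Cut the stream into blocks of the coreset size, and view these as the leaves of a balanced binary tree. Whenever both children of a node are complete, replace their sum by a coreset with accuracy $\Theta(\eps/\log n)$. Only $O(\log n)$ coresets are stored at any time, and Lemma~\ref{lem:compose} bounds the accumulated error. At the end, compute the optimum of the coreset by enumeration and apply Theorem~\ref{thm:transfer}.
\end{proof}

\section{A matching lower bound for one pass}

On inputs from $\{0,\dots,n\}\subset\mathbb R$, every point and weight stored in Corollary~\ref{cor:onepass} takes $\mathrm{polylog}\,n$ bits. We show that its exponent is right already for these inputs. The reason is that the end of the stream can make every earlier point cheap except for one.

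\begin{theorem}\label{thm:lower}
Let $b\ge2$ and $h\ge1$ be integers with $(b-1)h\le k$. Let $N=b^h>10$ and $n\ge3kN^{4zh}$. Every one-pass algorithm that approximates $\OPT$ within a factor $N$ with probability $2/3$, on streams of at most $n$ points from $\{0,\dots,n\}$, uses $\Omega(N)$ bits.

In particular, there is a constant $c>0$ such that for $\log n\le k\le n^c$, every constant-factor approximation needs $2^{\Omega(\sqrt{\log n\log k})}$ bits.
\end{theorem}
\begin{proof}
We reduce from the index problem. Alice holds a set $I\subseteq\{0,\dots,b-1\}^h$ and Bob holds a string $x$. To decide whether $x\in I$ with probability $2/3$, Bob needs a message of $\Omega(N)$ bits from Alice~\cite{KNR99}.

Let $L=N^4$ and $Z=L^{zh}$, and identify a string $a$ with the integer $\sum_ja_jL^{h-j}$. Strings that agree in their first $j$ digits have distance at most $2bL^{h-j-1}$. Strings that first differ in digit $j$ have distance at least $L^{h-j}/2$.

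Alice inserts the points of $I$ and sends the state of the algorithm. For every $j\le h$ and every digit $e\ne x_j$, Bob inserts $\lceil L^{zj}\rceil$ copies of
\[
y_{j,e}=(x_1,\dots,x_{j-1},e,0,\dots,0).
\]
He then inserts single points at $2L^h,3L^h,\dots$ until he has used exactly $k$ locations. The length of the stream and all coordinates are at most $n$.

Suppose that $x\in I$. By Proposition~\ref{prop:round}, some optimal clustering keeps the copies of each location together. It must put two of the $k+1$ locations given by $x$ and Bob's points in one cluster. The string $y_{j,e}$ first differs in digit $j$ from $x$ and from every other $y_{j',e'}$ with $j'\ge j$. Bob's single points have distance at least $L^h$ from all other points. In every case $\OPT\ge2Z/2^z$.

Suppose that $x\notin I$. Assign each $a\in I$ to $y_{j,a_j}$, where $j$ is the first digit in which $a$ differs from $x$. The pairs with one point from each player cost at most $4NZ(2b/L)^z$. The pairs of Alice's points cost at most $N^2(2bL^{h-2})^z\le NZ(2b/L)^z$. So $\OPT\le5NZ(2b/L)^z$.

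The two bounds differ by a factor of at least $L/(10bN)\ge N^2/10>N$, so Bob learns whether $x\in I$. For the last claim take $c=1/(4z)$, $b=\lfloor\sqrt k\rfloor$ and $h=\lfloor\sqrt{c\log n/\log k}\rfloor$. Then $N^{4zh}\le\sqrt n$, and all conditions hold for large $n$.
\end{proof}

The choice $b=2$, $h=k$ shows that for large $n$ an exponential dependence on $k$, as in the bound $k^{O(k)}$, cannot be avoided either.

\section{Nearly linear size in two passes}

The lower bound relies on heavy locations that appear late. If a first pass finds all dense locations, then we only have to handle the intermediate queries of Theorem~\ref{thm:transfer}, and these cannot put much weight anywhere else.

\begin{theorem}\label{thm:twopass}
There is a two-pass streaming algorithm with space $\tO(k/\eps^{3z+2})$ that computes a weighted subset $S$ of $X$ such that, with high probability, $\OPT(S)\in(1\pm\eps)\OPT$. Moreover, every clustering $\sigma$ of $S$ can then be converted, with high probability and in time $\tO(nk^2/\eps^3)$, into a fractional clustering of $X$ of cost at most $(1+\eps)\cost(\sigma)$. With random access to the input, $S$ is computed in time $\tO(nk^2)$.
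\end{theorem}

By Proposition~\ref{prop:round}, $S$ is a weak coreset in the sense of~\cite{DK26}. For $k\le n/4$, any constant number of passes needs $\Omega(k)$ bits. Indeed, two sets of integers whose sizes sum to $k+1$ form an instance with optimum zero exactly if they intersect, so the lower bound for set disjointness~\cite{Raz92} applies.

Let $\tau=\OPT/k$. The algorithm does not know this value. We assume $\tau>0$, since the first pass can keep the input if it has at most $k$ distinct locations. In each optimal cluster $C_i$, averaging gives a point $o_i$ with $|C_i|\,d(o_i,C_i)\le\ip{C_i}{C_i}$. If $m_i$ points of $C_i$ are farther than $r$ from $o_i$, then $m_i^2r^z\le\ip{C_i}{C_i}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:far}
\big|\{p:\delta(p,\{o_1,\dots,o_k\})>r\}\big|\le k\sqrt{\tau/r^z}\qquad\text{for all }r>0.
\end{equation}

\subsection{The first pass}

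We use the doubling algorithm of Charikar et al.~\cite{CCFM04}. In one pass and $O(K)$ space it finds at most $K$ centers and a number $\rho$ such that every point is within distance $\rho$ of a center. If the points can be covered by $K$ balls of radius $r$, then $\rho\le c_0r$, for an absolute constant $c_0$. Let $c_1=c_0+2$.

\begin{lemma}\label{lem:base}
In one pass we can find a set $A\subseteq X$ of size $O(k\log^2n)$ and a number $\rho$ such that the following holds with high probability. Let $r(p)=\delta(p,A)$, and let $B_p$ be the ball of radius $r(p)/c_1$ around $p$. Then $\rho^z=O(\tau)$, and all $p$ satisfy $r(p)\le\rho$ and $|B_p|^2r(p)^z=O(\tau)$.
\end{lemma}
\begin{proof}
For $j=0,\dots,\lfloor\log_2n\rfloor$, put each point into $Y_j$ independently with probability $\min\{1,C2^{-j}\log n\}$, for a large constant $C$. Run the doubling algorithm on each $Y_j$ with $K=\Theta(k\log n)$. Let $A$ consist of all the centers, and let $\rho$ be the radius returned for $Y_0=X$.

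Define $a_j$ by $a_j^z=\tau/4^{j+1}$. By~\eqref{eq:far} and a Chernoff bound, at most $K-k$ points of $Y_j$ are farther than $a_j$ from $\{o_1,\dots,o_k\}$. So the radius returned for $Y_j$ is at most $c_0a_j$. This proves the claims about $\rho$. With high probability, $Y_j$ also contains one of the $2^j$ nearest points of $p$, for all $p$ and all $2^j\le|X|$.

Suppose that the ball of radius $r$ around $p$ has $m$ points and $m^2r^z\ge\tau$. Choose $j$ with $2^j\le m<2^{j+1}$. Then $a_j\le r$ and the ball meets $Y_j$, so $r(p)\le(c_0+1)r$. If $r(p)>0$, this is false for $r=r(p)/c_1$. Hence $|B_p|^2(r(p)/c_1)^z<\tau$.
\end{proof}

\subsection{The second pass}

Let $L=\lceil\log_2(n^2/\eps)\rceil$ and $r_\ell=\rho/2^\ell$. Points with $r(p)\le r_L$ are \emph{inner} points. We move each of them to its nearest point of $A$, which only requires a counter per point of $A$. The other points form the \emph{levels} $X_\ell=\{p:r_\ell/2<r(p)\le r_\ell\}$ for $0\le\ell<L$. With $M_\ell=\sqrt{\tau/r_\ell^z}$ we have
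\begin{equation}\label{eq:level}
|X_\ell|=O(kM_\ell),\qquad\text{and hence}\qquad|X_\ell|\,M_\ell\,r_\ell^z=O(\OPT).
\end{equation}
Indeed, the points of $X_\ell$ within distance $r_\ell/(4c_1)$ of one $o_i$ all lie in $B_p$, where $p$ is any one of them. So there are $O(M_\ell)$ such points for each $i$, and~\eqref{eq:far} bounds the others.

Let $\Lambda=\eps^{-1}\log n$. Between the passes we compute, for each level, a partition of $A$ into parts of diameter $O(\Lambda r_\ell)$ such that every subset of $A$ of diameter at most $6r_\ell/\eps$ meets $O(\log n)$ parts. This is done by standard ball growing, in rounds. Pick an available point, and increase the radius of a ball around it in steps of $6r_\ell/\eps$ until one more step would at most double the number of available points in it. Make these points a part, and set the points of that next step aside for the following round. Repeat until no point is available. Each round assigns at least half of the remaining points, and parts of the same round are more than $6r_\ell/\eps$ apart.

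Each part defines a \emph{group} $G$, namely the points of $X_\ell$ whose nearest point of $A$ lies in that part. Let $A_G$ be the set of points of $A$ within distance $3r_\ell/\eps$ of the part, and let $k_G=|A_G|\ge1$. On each level, $\sum_Gk_G=O(|A|\log n)$.

Let $T=\lceil C\Lambda^{2z}\eps^{-z-2}\log^7n\rceil$. By reservoir sampling, draw $Tk_G$ independent uniform points from each nonempty group and $Tk$ independent uniform points from each nonempty level. Let $t_G$ be the number of draws of both kinds that lie in $G$, and give each of them weight $|G|/t_G\ge1/n$. These draws and the moved inner points form $S$. Its total weight is $|X|$, and its size is $\tO(kT)=\tO(k/\eps^{3z+2})$.

\subsection{Analysis}

By~\eqref{eq:level}, the expected number of level draws in $G$ is $\Omega(T|G|/M_\ell)$. If this expectation is at least $T$, a Chernoff bound applies, and otherwise the draws from the group itself exceed it. So with high probability
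\begin{equation}\label{eq:tG}
t_G=\Omega\big(T(k_G+|G|/M_\ell)\big)\qquad\text{for all groups }G\text{ of level }\ell.
\end{equation}
We condition on the numbers $t_G$. The draws are then independent and uniform in their groups.

Let $r(p)>0$. Every $q\in B_p$ has $r(q)=\Theta(r(p))$. So $B_p$ receives no moved weight, and by~\eqref{eq:tG} each draw that can land in $B_p$ has weight $O(\sqrt{\tau/r(p)^z}/T)$. The expectation of $S(B_p)$ is at most $|B_p|$. By a Chernoff bound, with high probability $S(B_p)^2r(p)^z=O(\tau)$ for all $p$. Every intermediate query for $X$ and $S$ therefore satisfies
\begin{equation}\label{eq:light}
\nu_i(B_p)^2\,r(p)^z=O(\tau)\qquad\text{for all }i\text{ and }p.
\end{equation}

\begin{lemma}\label{lem:error}
With high probability, every intermediate query $\nu$ for $X$ and $S$ satisfies
\[
|J(X,\nu)-J(S,\nu)|=O(\eps)\,(\cost(\nu)+\OPT).
\]
\end{lemma}
\begin{proof}
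Write $F=F_\nu$, $J=J(X,\nu)$ and $J'=J(S,\nu)$.

\emph{Inner points.} By~\eqref{eq:tri}, moving an inner point changes $F^{1/z}$ by at most $n^{1/z}r_L$. For $x,y\ge0$ we have $|x^z-y^z|=O(\eps x^z+\eps^{1-z}|x-y|^z)$. So the inner points cause a total error of $O(\eps J+\eps^{1-z}n^2r_L^z)=O(\eps)(J+\OPT)$.

\emph{Largest values.} Fix a level. Write $r=r_\ell$, $M=M_\ell$ and $H_G=\max_GF$. Let $p,p'\in G$, so that $\delta(p,p')=O(\Lambda r)$. If $q\notin B_p$, then $\delta(p,q)>r/(2c_1)$, and hence $d(p',q)=O(\Lambda^zd(p,q))$. If $q\in B_p$, then $d(p',q)=O(\Lambda^zr^z)$. By~\eqref{eq:light} we get $F(p')=O(\Lambda^z)(F(p)+Mr^z)$. Summing over $p$ and using~\eqref{eq:level},
\begin{equation}\label{eq:first}
\sum_G|G|\,H_G=O(\Lambda^z)(J+\OPT).
\end{equation}

\emph{Three kinds of clusters.} Call $\nu_i$ \emph{near} $G$ if $d(p,\nu_i)\le|\nu_i|(r/\eps)^z$ for some $p\in G$, and \emph{far} otherwise. Call a near cluster \emph{pointlike} if $d(a,\nu_i)\le|\nu_i|(\eps r)^z$ for some $a\in A$, and \emph{spread} otherwise. Let $q_G$ be the number of spread clusters near $G$.

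Split $G$ into at most $k_G$ pieces according to the nearest point of $A$. Each piece has diameter at most $2r$. If $\nu_i$ is far, then by~\eqref{eq:tri} the function $d(\cdot,\nu_i)$ is constant on each piece up to a factor $1\pm O(\eps)$. If $\nu_i$ is pointlike, then~\eqref{eq:tri} shows that $a\in A_G$. Since $\delta(p,a)>r/2$ for $p\in G$, it also shows that $d(p,\nu_i)\in(1\pm O(\eps))|\nu_i|d(p,a)$ on $G$.

So on $G$, up to a factor $1\pm O(\eps)$, the function $F$ has the form in Lemma~\ref{lem:sample} with $q=q_G$ and $m\le2k_G$. The fixed functions are $d(\cdot,a)$ for $a\in A_G$ and, for each piece, the function that is $1$ on it and $\infty$ elsewhere. They do not depend on the query. The factors $1\pm O(\eps)$ cause an error of $O(\eps)(J+J')$ over all levels together. The remaining error on this level is
\begin{equation}\label{eq:err}
O(\log^2n)\sum_G|G|\,H_G\Big(\sqrt{k_G/t_G}+\sqrt{q_G/t_G}\Big).
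\end{equation}

\emph{Spread clusters are light or expensive.} We claim that every spread cluster satisfies
\begin{equation}\label{eq:spread}
|\nu_i|^2(\eps r)^z=O(\ip{\nu_i}{\nu_i}+\tau).
\end{equation}
Let $c\in X$ minimize $d(c,\nu_i)$, and define $x$ by $d(c,\nu_i)=|\nu_i|x^z$. By averaging, $|\nu_i|^2x^z\le\ip{\nu_i}{\nu_i}$. Apply~\eqref{eq:tri} to $c$ and its nearest point of $A$. As the cluster is not pointlike, this gives $\eps r<x+r(c)$. If $r(c)\le2c_1x$, then $\eps r=O(x)$ and the claim follows. Otherwise $\eps r=O(r(c))$, and $B_c$ contains the ball of radius $2x$ around $c$. That ball holds at least half of the weight of $\nu_i$ by Markov's inequality, so the claim follows from~\eqref{eq:light}.

By~\eqref{eq:tri}, any two points with $d(p,\nu_i)\le|\nu_i|(r/\eps)^z$ are within distance $2r/\eps$. So each cluster is near $O(\log n)$ groups of the level. If $\nu_i$ is near $G$, then also $H_G\le\max_Gd(\cdot,\nu_i)=O(|\nu_i|\Lambda^zr^z)$. Together with~\eqref{eq:spread} and $k\tau=\OPT$, this yields
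\begin{equation}\label{eq:second}
\sum_Gq_GH_G^2=O(\Lambda^{2z}\eps^{-z}r^z\log n)\,(\cost(\nu)+\OPT).
\end{equation}

\emph{Summing up.} By~\eqref{eq:tG} and the Cauchy--Schwarz inequality, the error~\eqref{eq:err} is at most
\[
\frac{O(\log^2n)}{\sqrt T}\bigg(\sum_G|G|\,H_G+\sqrt{|X_\ell|\,M}\,\Big(\sum_Gq_GH_G^2\Big)^{1/2}\bigg).
\]
By~\eqref{eq:level},~\eqref{eq:first},~\eqref{eq:second} and the choice of $T$, this is $O(\eps/\log n)(J+\cost(\nu)+\OPT)$. There are $O(\log n)$ levels, so $|J-J'|=O(\eps)(J+J'+\cost(\nu)+\OPT)$. Finally,~\eqref{eq:min} gives $J+J'\le2\cost(\nu)+|J-J'|$, and the lemma follows because $\eps$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twopass}]
By Lemma~\ref{lem:error}, Theorem~\ref{thm:transfer} applies in both directions with accuracy $O(\eps)$ and $\Delta=O(\eps)\OPT$. One direction gives $\OPT(S)\le(1+O(\eps))\OPT$. The other turns a clustering $\sigma$ of $S$ into a fractional clustering of $X$ of cost at most $(1+O(\eps))\cost(\sigma)+O(\eps)\OPT$. That cost is at least $\OPT$. Hence $\OPT\le(1+O(\eps))\cost(\sigma)$, and the additive term can be absorbed. Rescale $\eps$ by a constant.

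With random access, the doubling algorithm, the partitions of $A$ and the nearest points in $A$ take time $\tO(nk^2)$, and the samples are drawn directly.
\end{proof}

\section{An approximation scheme for min-sum \texorpdfstring{$k$}{k}-clustering}

Enumerating all clusterings of $S$ would be too slow, because its size contains powers of $\log n$. We enumerate sparsifiers of the optimal clusters instead.

\begin{theorem}\label{thm:ptas}
With probability at least $9/10$, a clustering of $X$ of cost at most $(1+\eps)\OPT$ can be computed in time
\[
\tO(nk^2/\eps^3)+2^{O(k\eps^{-2}\log^2(k/\eps))},
\]
where a distance evaluation counts as one step.
\end{theorem}
\begin{proof}
Compute $S$ by Theorem~\ref{thm:twopass}. Let $Y$ be its support, and let $\sigma$ be an optimal clustering of $S$. By Lemma~\ref{lem:sparse}, each $\sigma_i$ has a sparsifier that is accurate on $Y$ and consists of $s=O(\eps^{-2}\log(2|Y|))$ points of $Y$, with weights in $[1/(ns),2n]$. Divide these weights by $1-\eps$ and round them up to powers of $1+\eps$. This gives weighted sets $\tilde\sigma_i$ with
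\[
d(p,\sigma_i)\le d(p,\tilde\sigma_i)\le(1+O(\eps))\,d(p,\sigma_i)\qquad\text{for all }p\in Y.
\]
We try all $(|Y|\eps^{-1}\log n)^{O(ks)}$ candidates for $(\tilde\sigma_1,\dots,\tilde\sigma_k)$. For each we solve the following linear program over fractional clusterings $\nu$ of $S$:
\[
\text{minimize }\sum_i\ip{\nu_i}{\tilde\sigma_i}\quad\text{subject to}\quad d(p,\nu_i)\le d(p,\tilde\sigma_i)\ \text{ for all }p\in Y\text{ and }i\le k.
\]
The cost of any feasible $\nu$ is at most its objective value. For the right candidate, $\sigma$ is feasible and has objective value at most $(1+O(\eps))\OPT(S)$.

Take the best solution found, round it to a clustering of $S$ by conditional expectations, and convert it by Theorem~\ref{thm:twopass}. We obtain a fractional clustering of $X$ of cost $(1+O(\eps))\OPT$. Round it randomly as in Proposition~\ref{prop:round}. The excess over $\OPT$ is nonnegative and has expectation $O(\eps)\OPT$. Markov's inequality and rescaling $\eps$ give the guarantee.

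Let $x=k/\eps^2$. The enumeration takes time $\exp(O(x(\log x+\log\log n)^2))$. If $x\le\sqrt{\log n}$, this is $n^{o(1)}$. Otherwise $\log\log n=O(\log x)$, and it is $2^{O(x\log^2x)}$.
\end{proof}

\end{document}
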